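\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}_g}
\newcommand{\Syst}{\mathrm{Syst}_g}
\newcommand{\Rep}{\mathrm{Rep}_g}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Riemann--Hilbert map in period coordinates]{The derivative of the Riemann--Hilbert map\\ in period coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markovi\'c and To\v si\'c computed the derivative of the monodromy map of holomorphic $\mathfrak{sl}_2$-systems on closed Riemann surfaces, and determined where it is injective. We give simpler proofs of both theorems. With $a$-periods as coordinates, their ``tamed forms'' are exactly the velocities of straight lines, and the derivative is read off from one exact identity. Both directions of the injectivity criterion then follow from one block determinant, which also gives the Jacobian.
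\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorems}
Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with Teichm\"uller space $\T$. Put $n=3g-3$ and $\s=\mathfrak{sl}_2(\C)$. For $X\in\T$, let $\Omega^1(X)$ and $\QD(X)$ be the spaces of holomorphic $1$-forms and holomorphic quadratic differentials. A \emph{system} is a pair $(X,A)$ with
\[
A=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}\in\Omega^1(X)\otimes\s .
\]
The connection $d+A$ is flat; let $\rho$ be its monodromy. Let $\Syst$ be the space of systems with irreducible monodromy, and $\Rep$ the space of irreducible representations $\pi_1(\Sigma)\to\mathrm{SL}_2(\C)$, both modulo conjugation. They are complex manifolds of dimension $2n$, and the Riemann--Hilbert map
\[
\M:\Syst\to\Rep,\qquad (X,A)\mapsto\rho,
\]
is holomorphic \cite{CDHL,BD}.

Fix $(X,A)\in\Syst$. Types of forms, and the local coordinate $z$, always refer to $X$. A smooth Beltrami differential $\mu$ pairs with $q\in\QD(X)$ by $\langle\mu,q\rangle=\int_\Sigma\mu q\,dz\wedge d\bar z$. For small real $t$, let $X_{t\mu}$ be the same smooth surface with the complex structure whose $(1,0)$-forms are the multiples of $dz+t\mu\,d\bar z$. Thus a $1$-form $\theta$ is holomorphic on $X_{t\mu}$ if and only if
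\begin{equation}\label{hol}
d\theta=0\qquad\text{and}\qquad\theta^{0,1}=t\mu\,\theta^{1,0}.
\end{equation}
Write $[\mu]\in T_X\T$ for the velocity of $t\mapsto X_{t\mu}$ at $t=0$.

Following \cite{MT}, call a smooth $\s$-valued $1$-form $\dot A$ \emph{$(\mu,A)$-tamed} if
\[
d\dot A=0\qquad\text{and}\qquad \dot A^{0,1}=\mu A.
\]
Let $Z$ be the vector space of all such pairs $(\mu,\dot A)$. Let $N\subset Z$ consist of the pairs with $[\mu]=0$ and $\dot A=dT+[A,C]$ for some smooth $T:\Sigma\to\s$ and some constant $C\in\s$. The equivalence relation on $Z$ used in \cite{MT} is congruence modulo $N$.\footnote{There, $(\mu,\dot A)\sim0$ means that $[\mu]=0$ and $(\dot A-dT)^{1,0}\in[A,\s]$, where $T$ is chosen to make $\dot A-dT$ holomorphic. This is the same condition, since a holomorphic form equals its $(1,0)$-part and every $[A,C]$ is holomorphic.}

Finally, let $H^1_A$ be the first cohomology of $d_A=d+\mathrm{ad}(A)$ on smooth $\s$-valued forms, and let $\iota:H^1_A\to T_\rho\Rep$ be the de Rham isomorphism, written out in \eqref{iota} below.

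\begin{thmA}[{\cite[Theorem 2 and Lemma 5]{MT}}]
\leavevmode
\begin{enumerate}
\item For every $(\mu,\dot A)\in Z$ there is a smooth path of systems $(X_{t\mu},A_t)$ with $A_0=A$ and $\frac{d}{dt}\big|_{0}A_t=\dot A$. Its velocity $\tau(\mu,\dot A)$ in $\Syst$ depends only on $(\mu,\dot A)$, and $\tau$ induces a linear isomorphism $Z/N\to T_{(X,A)}\Syst$.
\item For every $(\mu,\dot A)\in Z$, the form $\dot A$ is $d_A$-closed and
\[
D\M\big(\tau(\mu,\dot A)\big)=-\iota[\dot A].
\]
\end{enumerate}
\end{thmA}

\begin{thmB}[{\cite[Theorem 1]{MT}}]
The derivative $D_{(X,A)}\M$ is injective if and only if
\[
\alpha\,\Omega^1(X)+\beta\,\Omega^1(X)+\gamma\,\Omega^1(X)=\QD(X).
\]
\end{thmB}

\subsection{Previous work}
Calsamiglia, Deroin, Heu and Loray \cite{CDHL} proved that $\M$ is a local biholomorphism when $g=2$, and that this fails in higher genus. Biswas and Dumitrescu \cite{BD} proved that $\M$ is generically an immersion. Their Proposition 3.1, proved with Atiyah bundles and hypercohomology, is the ``if'' half of Theorem B in dual form.

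Theorems A and B are due to Markovi\'c and To\v si\'c \cite{MT}, whose proofs are the simplest we know of. Lin and Markovi\'c \cite{LM} use Theorem B, quoting it from \cite{MT}, to construct holomorphic curves in compact quotients of $\mathrm{SL}_2(\C)$. They also compare the pull-back of Goldman's symplectic form with the pull-back of the canonical form of $T^*\T$ under $(X,A)\mapsto(X,\det A)$, in order to obtain derivative estimates.

\subsection{What is new}
Our contribution is the proof, in Sections \ref{secA} and \ref{secB}. It uses no lemma of \cite{MT}, and it simplifies their argument in three places.

\emph{The tangent space.} In \cite{MT}, paths are built from real parts of periods using Hodge theory. The kernel of $\tau$ is then found from the first-order behaviour of the period matrix, and the equivalence relation rests on a further $\bar\partial$-lemma left to the reader. We use $a$-periods instead. The paths become straight lines and $\tau$ becomes the explicit linear map \eqref{tau}, whose kernel is given by one bilinear relation.

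\emph{The derivative.} In \cite{MT}, the fundamental solution and its equivariance law are linearised, and the resulting cocycle is rearranged. We integrate one exact identity, \eqref{exact}, and never differentiate the fundamental solution in $t$.

\emph{The criterion.} In \cite{MT}, three lemmas reduce the kernel of $D\M$ to a $\bar\partial$-equation, which is decided by Serre duality. We solve no equation and construct no kernel vector. Poincar\'e duality and one determinant give both directions at once. They also give the Jacobian formula \eqref{jac}, which refines Theorem B.

The tools themselves are old. Combining $a$-periods with the bilinear relation is the classical route to Rauch's variational formula, and \eqref{exact} is variation of constants. The block shape of the matrix \eqref{gram} reflects the symplectic comparison in \cite{LM}. We claim no novelty for that shape, only for using it to prove Theorem B.

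\section{Standard background}

We use the following classical facts. The first two do not involve connections, and the third does not involve a complex structure.

\subsection*{Teichm\"uller space}
Every vector of $T_X\T$ has the form $[\mu]$, and $\langle\cdot,\cdot\rangle$ identifies $T_X\T$ with the dual of the $n$-dimensional space $\QD(X)$ \cite{IT}.

\subsection*{Periods}
Fix a symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $H_1(\Sigma,\mathbb Z)$. For a closed $1$-form $\eta$, scalar or matrix valued, put
\[
P(\eta)=\Big(\int_{a_1}\eta,\ \dots,\ \int_{a_g}\eta\Big).
\]
Then $P:\Omega^1(X)\to\C^g$ is an isomorphism. The forms $\omega_1,\dots,\omega_g$ sent to the standard basis are the \emph{normalised differentials}. Riemann's bilinear relation \cite[Chapter III]{FK} gives
\begin{equation}\label{bil}
\int_{b_j}\eta=\int_\Sigma\omega_j\wedge\eta\qquad\text{whenever } d\eta=0\text{ and }P(\eta)=0 .
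\end{equation}

The normalised differentials $\omega_j(t)$ of $X_{t\mu}$, viewed as forms on $\Sigma$, are jointly smooth in $t$ and the point of $\Sigma$. This is the smooth dependence of harmonic forms on the metric \cite[\S7.1]{K}; the same smoothness is used in \cite{MT}.

The normalised differentials also form a holomorphic frame of the bundle over $\T$ with fibres $\Omega^1(X)$ \cite{B}. So $(X,A)\mapsto(X,P(A))$ identifies the manifold of all systems with $\T\times\s^g$. The manifold $\Syst$ is the quotient of an open subset by conjugation, and its tangent space is the quotient by the tangent space to the orbit:
\begin{equation}\label{tan}
T_{(X,A)}\Syst=T_X\T\ \oplus\ \s^g/P([A,\s]).
\end{equation}
Each summand has dimension $n$.

\subsection*{Flat connections}
See \cite{G}. Fix $x_0$ in the universal cover $\widetilde\Sigma$, and let $F:\widetilde\Sigma\to\mathrm{SL}_2(\C)$ solve
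\[
dF=-AF,\qquad F(x_0)=I .
\]
The monodromy is defined by $F(\sigma x)=F(x)\rho(\sigma)^{-1}$ for $\sigma\in\pi_1(\Sigma)$. We have $T_\rho\Rep=H^1(\pi_1(\Sigma),\mathrm{Ad}_\rho)$, and the velocity of a path $\rho_t$ is the class of the cocycle $\sigma\mapsto\frac{d}{dt}\big|_0\rho_t(\sigma)\rho(\sigma)^{-1}$.

If $d_A\eta=0$, then $F^{-1}\eta F=dS$ on $\widetilde\Sigma$ for a unique $S$ with $S(x_0)=0$. In the sign convention of \cite{MT}, $\iota[\eta]$ is the class of the cocycle $\sigma\mapsto\rho(\sigma)S(\sigma^{-1}x)\rho(\sigma)^{-1}-S(x)$, which does not depend on $x$. Taking $x=\sigma x_0$, this definition reads
\begin{equation}\label{iota}
\iota[\eta]=\Big[\sigma\mapsto-\int_{x_0}^{\sigma x_0}F^{-1}\eta F\Big].
\end{equation}
By Poincar\'e duality, the skew form $(\eta,\zeta)\mapsto\int_\Sigma\tr(\eta\wedge\zeta)$ is nondegenerate on the $2n$-dimensional space $H^1_A$. This is Goldman's form, and we need it only for Theorem B.

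\section{Proof of Theorem A}\label{secA}

Let $\dot A$ be $(\mu,A)$-tamed. Locally $A=h\,dz$ and $\dot A=k\,dz+\mu h\,d\bar z$ for matrix functions $h,k$. Hence $A\wedge\dot A=\mu h^2\,dz\wedge d\bar z=-\dot A\wedge A$, and so
\[
d_A\dot A=d\dot A+A\wedge\dot A+\dot A\wedge A=0 .
\]
The same local expression gives, entry by entry,
\begin{equation}\label{wedge}
\int_\Sigma\varphi\wedge\dot A=\langle\mu,\varphi A\rangle\qquad\text{for all }\varphi\in\Omega^1(X).
\end{equation}

\subsection*{Step 1. Tamed forms are velocities of straight lines}
Given any $\mu$ and any $v\in\s^g$, let $A_t$ be the holomorphic form on $X_{t\mu}$ with $P(A_t)=P(A)+tv$, that is,
\[
A_t=\sum_{j=1}^g\big(P(A)_j+tv_j\big)\,\omega_j(t).
\]
Differentiating \eqref{hol} for $\theta=A_t$ shows that $\frac{d}{dt}\big|_0A_t$ is $(\mu,A)$-tamed, and its $a$-periods are $v$. It is the only such form, since the difference of two would be closed of type $(1,0)$, hence holomorphic, with zero $a$-periods. So every $(\mu,\dot A)\in Z$ comes from a path, namely the one with $v=P(\dot A)$.

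\subsection*{Step 2. The tangent space}
In the coordinates \eqref{tan}, any smooth path $(X_{t\mu},A_t)$ through $(X,A)$ with $\frac{d}{dt}\big|_0A_t=\dot A$ has velocity
\begin{equation}\label{tau}
\tau(\mu,\dot A)=\big([\mu],\ P(\dot A)\bmod P([A,\s])\big).
\end{equation}
This map is linear and vanishes on $N$. It is onto, because $\mu$ and $v$ were arbitrary in Step 1.

Suppose that $\tau(\mu,\dot A)=0$. Then $[\mu]=0$, and for some $C\in\s$ the $(\mu,A)$-tamed form $\eta=\dot A-[A,C]$ has zero $a$-periods. By \eqref{bil} and \eqref{wedge}, its $b$-periods are $\langle\mu,\omega_jA\rangle=0$. So $\eta$ is exact and $(\mu,\dot A)\in N$. This proves (1).

\subsection*{Step 3. The monodromy}
Take a path as in (1). Let $F_t$ solve $dF_t=-A_tF_t$ with $F_t(x_0)=I$, and let $\rho_t$ be its monodromy. By the product rule, $d(F_t^{-1}F)=F_t^{-1}(A_t-A)F$. Integrating along a fixed path from $x_0$ to $\sigma x_0$ gives
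\begin{equation}\label{exact}
\rho_t(\sigma)\rho(\sigma)^{-1}-I=\int_{x_0}^{\sigma x_0}F_t^{-1}(A_t-A)F .
\end{equation}
Divide by $t$ and let $t\to0$. Along the path, $(A_t-A)/t\to\dot A$ uniformly. Also $F_t\to F$ uniformly, since solutions of a linear ordinary differential equation depend continuously on its coefficients. Therefore
\[
\frac{d}{dt}\Big|_{0}\rho_t(\sigma)\rho(\sigma)^{-1}=\int_{x_0}^{\sigma x_0}F^{-1}\dot AF .
\]
The left side represents $D\M(\tau(\mu,\dot A))$, and by \eqref{iota} the right side represents $-\iota[\dot A]$. This proves (2).\qed

\section{Proof of Theorem B}\label{secB}

Choose $B_1,\dots,B_n\in\Omega^1(X)\otimes\s$ forming a basis modulo $[A,\s]$. Choose a basis $[\mu_1],\dots,[\mu_n]$ of $T_X\T$ and, by Step 1, a $(\mu_j,A)$-tamed form $\dot A_j$ for each $j$. By \eqref{tau}, the vectors
\begin{equation}\label{basis}
\tau(0,B_1),\ \dots,\ \tau(0,B_n),\ \tau(\mu_1,\dot A_1),\ \dots,\ \tau(\mu_n,\dot A_n)
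\end{equation}
form a basis of $T_{(X,A)}\Syst$. By Theorem A, the map $-\iota^{-1}\circ D\M$ sends them to the classes $[B_i],[\dot A_j]\in H^1_A$.

We compute the Gram matrix of these classes for Goldman's form. We have $B_i\wedge B_j=0$, since both factors have type $(1,0)$. By \eqref{wedge},
\[
\int_\Sigma\tr(B_i\wedge\dot A_j)=\langle\mu_j,\tr(AB_i)\rangle=:Q_{ij}.
\]
So the Gram matrix is
\begin{equation}\label{gram}
\begin{pmatrix}0&Q\\-Q^{\mathsf T}&*\end{pmatrix},\qquad\text{with determinant }(\det Q)^2 .
\end{equation}
In a $2n$-dimensional space with a nondegenerate bilinear form, $2n$ vectors are independent exactly when their Gram determinant is nonzero. Hence $D\M$ is injective if and only if $\det Q\neq0$. Since the $[\mu_j]$ form a basis of the dual of $\QD(X)$, this holds if and only if the $n$ differentials $\tr(AB_i)$ span $\QD(X)$.

As $\tr(A[A,C])=0$ for all $C\in\s$, their span is $\{\tr(AB):B\in\Omega^1(X)\otimes\s\}$. This is $\alpha\,\Omega^1(X)+\beta\,\Omega^1(X)+\gamma\,\Omega^1(X)$, because
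\[
\tr(AB)=2\alpha\varphi_1+\beta\varphi_2+\gamma\varphi_3\qquad\text{for }B=\begin{pmatrix}\varphi_1&\varphi_3\\ \varphi_2&-\varphi_1\end{pmatrix}.
\]
This proves Theorem B.\qed

\subsection*{The Jacobian}
Let $J$ be the matrix of $D\M$ with respect to the basis \eqref{basis} and any symplectic basis of $T_\rho\Rep\cong H^1_A$. Then the matrix \eqref{gram} equals $J^{\mathsf T}\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)J$. Taking determinants gives
\begin{equation}\label{jac}
\det J=\pm\det\big(\langle\mu_j,\tr(AB_i)\rangle\big)_{i,j=1}^{n}.
\end{equation}
So, up to sign, the Jacobian of the Riemann--Hilbert map is the determinant of the multiplication map
\[
(\Omega^1(X)\otimes\s)/[A,\s]\to\QD(X),\qquad B\mapsto\tr(AB),
\]
taken in the basis $(B_i)$ and the basis dual to $([\mu_j])$.

\end{document}
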